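\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vo}{\vec{\omega}}
\newcommand{\vv}{\vec{v}}

\begin{document}

\title{A short proof of the long-time asymptotics of a modified compressible Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goh, Wayne and Welter on the existence, decay and asymptotic approximation of small solutions to a modified compressible Navier-Stokes system in three dimensions. The momentum is constructed first, by a contraction in unweighted spaces between $L^2$ and $L^4$. A single estimate for Duhamel integrals closes this contraction and then yields all the $L^p$ bounds for the nonlinear part of the density, divergence and vorticity, including its faster decay. No spatially weighted norm of the solution is needed.
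\end{abstract}

\maketitle

\section{Introduction}

A barotropic viscous fluid in $\R^3$ with density $\rho$, momentum $\vm$ and pressure $P(\rho)$ obeys
\[
\partial_t\rho+\nabla\cdot\vm=0,\qquad
\partial_t\vm+\nabla\cdot\Big(\frac{\vm\otimes\vm}{\rho}\Big)+\nabla P
=\epsilon\Delta\Big(\frac{\vm}{\rho}\Big)+\eta\nabla\Big(\nabla\cdot\frac{\vm}{\rho}\Big).
\]
We are interested in how a small, localized disturbance of the rest state $(1,0)$ dies out.

Global existence and decay for small smooth disturbances go back to Matsumura and Nishida \cite{MN} and Kawashima \cite{Kaw}. Hoff and Zumbrun \cite{HZ1,HZ2} described the behavior in every $L^p$ by comparison with a linear system with artificial viscosity. In that system sound spreads over a shell of radius $ct$ and width $\sqrt t$, where $c$ is the sound speed. It therefore decays faster than the heat kernel for $p>2$ and more slowly for $p<2$. Kagei and Okita \cite{KO} later identified a second order term. For incompressible flow, higher order expansions were found by Fujigaki and Miyakawa \cite{FM} and by Gallay and Wayne \cite{GW}. The latter work with the vorticity, which stays spatially localized.

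Goh, Wayne and Welter \cite{GWW} carried the vorticity approach over to the model
\[
\partial_t\rho+\nabla\cdot\vm=\nu\Delta\rho,\qquad
\partial_t\vm+\nabla\cdot(\vm\otimes\vm)+c^2\nabla\rho=\epsilon\Delta\vm+(\nu-\epsilon)\nabla(\nabla\cdot\vm),
\]
in which $\epsilon>0$, $\nu=\frac12(\epsilon+\eta)>0$, and $\rho$ now denotes the density perturbation. In terms of $a=\nabla\cdot\vm$, $\vo=\nabla\times\vm$ and $N=\nabla\cdot(\vm\otimes\vm)$, the unknown $u=(\rho,a,\vo)$ satisfies
\begin{equation}\label{System}
\partial_t\rho=\nu\Delta\rho-a,\qquad
\partial_ta=\nu\Delta a-c^2\Delta\rho-\nabla\cdot N,\qquad
\partial_t\vo=\epsilon\Delta\vo-\nabla\times N.
\end{equation}
Our purpose is to give a short proof of their main result, \cite[Theorem 1]{GWW}, which is contained in the following statement. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and regard $c>0$ as fixed.

\begin{Theorem}\label{t:Main}
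Fix $0\le n\le2$ and $k\ge1$. Let $u_0=(\rho_0,a_0,\vo_0)$ satisfy $\int a_0\,dx=0$ and $\int\vo_0\,dx=0$, and suppose that
\[
\E_n=\|(1+|x|)^nu_0\|_1+\|u_0\|_{3/2}
\]
is sufficiently small. Then \eqref{System} has a unique mild solution such that
\begin{equation}\label{MainBounds}
\begin{split}
\|\partial^\alpha\rho(t)\|_p&\le C\E_n\,t^{-r_{\alpha,p}}(1+t)^{-\ell_{n,p}+\frac12},\\
\|\partial^\alpha a(t)\|_p&\le C\E_n\,t^{-r_{\alpha,p}}(1+t)^{-\ell_{n,p}},\\
\|\partial^\alpha\vo(t)\|_p&\le C\E_n\,t^{-r_{\alpha,p}}(1+t)^{-\tilde\ell_{n,p}}
\end{split}
\end{equation}
for all $t>0$, $1\le p\le\infty$ and $|\alpha|\le k-1$. The constant $C$ depends only on $n$, $k$ and the coefficients of the system.

If $n\ge1$ and $u_{app}$ is the linear evolution $u_L$ of $u_0$, then $u-u_{app}$ satisfies \eqref{MainBounds} with an extra factor $(1+t)^{-1/2}$ on each right hand side. If $n=2$, the same holds with $u_{app}$ equal to the explicit function $u_H$ in \eqref{Profiles}, which depends only on finitely many moments of $u_0$, of order at most one.
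\end{Theorem}

With $\theta=\min(n,1)$ and $x_+=\max(x,0)$, the rates are
\[
r_{\alpha,p}=\frac{|\alpha|}2+\Big(1-\frac3{2p}\Big)_+,\qquad
\tilde\ell_{n,p}=\min\Big(\frac32\Big(1-\frac1p\Big),\frac12\Big)+\frac\theta2,\qquad
\ell_{n,p}=\tilde\ell_{n,p}+\frac12-\frac1p.
\]
These are the rates $r_{\alpha,p}$, $\tilde\ell_{n,p,0}$, $\ell_{n,p,0}$ of \cite{GWW}, and the two choices of $u_{app}$ correspond to those made in \cite[Section 4]{GWW}. Our hypothesis is weaker than theirs. They assume smallness of the supremum $E_n$, over $1\le p\le\frac32$, of the $W^{1,p}\times L^p\times(L^p)^3$ norms of $(1+|x|)^nu_0$, and clearly $\E_n\le CE_n$.

The proof in \cite{GWW} runs a contraction for $(a,\vo)$ in a family of weighted $L^p$ spaces. It requires weighted Biot-Savart, heat and heat-wave estimates, and a choice of exponents for each of many ranges of $n$ and $p$. The gain of $t^{-1/2}$ then comes from a bootstrap through a Picard iterate of the Hermite profiles. We avoid all of these steps by means of two observations.
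\begin{itemize}
\item The momentum solves a closed equation, which can be treated in $L^2\cap L^4$. There the wave propagator and the Helmholtz projections are just bounded symbols, and localization enters only through the inequality $|\hat a_0|+|\hat{\vo}_0|\le C\E_n|\xi|^\theta$.
\item The forcing in \eqref{System} consists of second derivatives of $\vm\otimes\vm$. If both derivatives are used, the estimate that closes the contraction also shows that $u-u_L$ obeys the linear bounds with $\theta$ replaced by $2\theta$. This gives the decay and the approximation at once.
\end{itemize}
The weighted bounds on the solution in \cite[Theorems 2 and 3]{GWW} are not part of their main theorem, and we neither use nor reprove them.

The individual tools are classical. The contraction with time weights is that of Kato \cite{Kato}. The heat-wave bounds are due to Hoff and Zumbrun \cite{HZ1,HZ2}; see also \cite{KS}. The plan of passing from $L^2$ decay to other $L^p$ norms, by using the conservation form in Duhamel's formula, also appears in \cite{HZ1}, and for the Korteweg system in \cite{KT}. Taylor expansion of a kernel against the moments of the data is the method of \cite{DZ,FM}. The mild formulation and the Hermite profiles are taken from \cite{GWW}. Our contribution is the choice of norms that lets one Duhamel estimate do all the nonlinear work.

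Section \ref{s:Prelim} contains the linear estimates and the Duhamel estimate. The solution is constructed in Section \ref{s:Exist} and approximated in Section \ref{s:Asymp}. Two short appendices prove the kernel bounds and continuity at $t=0$.

\subsection{Mild formulation}

Let $K_\nu(t)=(4\pi\nu t)^{-3/2}e^{-|x|^2/4\nu t}$, and let $w(t)$ be the wave kernel, with symbol $\sin(ct|\xi|)/(c|\xi|)$. Define
\[
G_j(t)f=(\partial_t^jw)(t)*K_\nu(t)*f\quad(j=0,1,2),\qquad H(t)f=K_\epsilon(t)*f.
\]
The linear evolution, and the response to a matrix field $F$ with $N=\nabla\cdot F$, are
\begin{equation}\label{Pieces}
u_L(t)=\begin{pmatrix}G_1(t)\rho_0-G_0(t)a_0\\-G_2(t)\rho_0+G_1(t)a_0\\H(t)\vo_0\end{pmatrix},\qquad
u_N[F](t)=\int_0^t\begin{pmatrix}G_0(t-s)\,\nabla\cdot N(s)\\-G_1(t-s)\,\nabla\cdot N(s)\\-H(t-s)\,\nabla\times N(s)\end{pmatrix}ds.
\end{equation}
Their components carry the subscripts $L$ and $N$. Set $\Pi=\nabla\Delta^{-1}$ and $B=-\nabla\times\Delta^{-1}$. A \emph{mild solution} is a function $u$ with $(a,\vo)\in L^2_{loc}([0,\infty);L^{12/7})$ such that, for all $t>0$,
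\begin{equation}\label{Mild}
u=u_L+u_N[\vm\otimes\vm],\qquad\vm=\Pi a+B\vo.
\end{equation}
By Proposition \ref{p:PiB} below, $\vm\otimes\vm\in L^1_{loc}([0,\infty);L^2)$, so the integrals converge in the Sobolev space $H^{-2}$.

All our bounds are expressed through the function
\[
h_p(t)=t^{-r_{0,p}}(1+t)^{-\tilde\ell_{0,p}}\simeq
\begin{cases}t^{-r_{0,p}}&\text{for }t\le1,\\ t^{-\frac32(1-\frac1p)}&\text{for }t\ge1.\end{cases}
\]
Here and below, constants are independent of $t$, of the Lebesgue exponents and of the data, and $\simeq$ denotes a two-sided bound. For $\mu\ge0$, let $[u]_\mu$ be the least $A$ such that
\[
(1+t)^{-\frac1p}\|\partial^\alpha\rho(t)\|_p+(1+t)^{\frac12-\frac1p}\|\partial^\alpha a(t)\|_p+\|\partial^\alpha\vo(t)\|_p
\le A\,t^{-\frac{|\alpha|}2}h_p(t)(1+t)^{-\frac\mu2}
\]
for all $t>0$, $1\le p\le\infty$ and $|\alpha|\le k-1$. Then \eqref{MainBounds} reads $[u]_\theta\le C\E_n$, and the approximation claims read $[u-u_{app}]_2\le C\E_n$.

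\section{Preliminary analysis}\label{s:Prelim}

\subsection{Recovering the momentum}

\begin{Proposition}\label{p:PiB}
\textbf{(a)} If $2\le p\le4$ and $\frac1{p_*}=\frac1p+\frac13$, then $\|\Pi a+B\vo\|_p\le C\|(a,\vo)\|_{p_*}$.

\textbf{(b)} If $\vv\in L^4$ has divergence and curl in $L^{12/7}$, then $\vv=\Pi(\nabla\cdot\vv)+B(\nabla\times\vv)$.
\end{Proposition}

\begin{proof}
The kernels of $\Pi$ and $B$ are bounded by $C|x|^{-2}$. By the Hardy-Littlewood-Sobolev inequality \cite[Chapter V, Theorem 1]{Stein}, convolution with $|x|^{-2}$ maps $L^{p_*}$ to $L^p$ whenever $1<p_*<3$. Interpolating between $p=2$ and $p=4$ makes the constant uniform. In (b), the two sides lie in $L^4$ and have the same Laplacian, and a harmonic function in $L^4$ vanishes.
\end{proof}

\subsection{Heat and heat-wave estimates}

The momentum is propagated by the Fourier multiplier $S(t)$ with symbol
\[
e^{-\nu t|\xi|^2}\cos(ct|\xi|)\frac{\xi\xi^T}{|\xi|^2}+e^{-\epsilon t|\xi|^2}\Big(I-\frac{\xi\xi^T}{|\xi|^2}\Big).
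\]
It satisfies
\begin{equation}\label{Intertwine}
\nabla\cdot S(t)\vv=G_1(t)\,\nabla\cdot\vv,\qquad\nabla\times S(t)\vv=H(t)\,\nabla\times\vv.
\end{equation}
Let $T$ stand for any of $G_0,G_1,G_2,H,S$. The deviation of $T$ from the decay of the heat equation is measured by
\[
g(t,\sigma)=\begin{cases}(1+t)^{1-\frac j2-\sigma}&\text{if }T=G_j,\\1&\text{if }T=H\text{ or }S,\end{cases}
\qquad g_p(t)=g\Big(t,1-\frac1p\Big).
\]
In particular $g_p=(1+t)^{\frac1p-\frac j2}$ for $G_j$. Thus the values of $g_p$ for $G_0,G_1,H$ are exactly the factors allowed for $\rho,a,\vo$ in the definition of $[u]_\mu$.

\begin{Proposition}\label{p:Kernel}
Let $1\le q\le p\le\infty$ and $\sigma=\frac1q-\frac1p$. If $T=S$, assume also that $q\le2\le p$. Then for every $\alpha$ and $t>0$,
\begin{equation}\label{LpLq}
\|\partial^\alpha T(t)f\|_p\le C_\alpha\,t^{-\frac{|\alpha|}2-\frac{3\sigma}2}g(t,\sigma)\|f\|_q.
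\end{equation}
For $T\ne S$, the convolution kernel $\Gamma(t)$ of $T(t)$ satisfies
\begin{equation}\label{KernelBound}
\|\partial^\alpha\Gamma(t)\|_p\le C_\alpha\,t^{-\frac{|\alpha|}2-\frac32(1-\frac1p)}g_p(t).
\end{equation}
In all cases $\partial^\alpha T(t):L^1\to L^p$ depends continuously on $t>0$.
\end{Proposition}

The elementary proof is in Appendix \ref{app:Kernel}.

\subsection{Data with vanishing moments}

\begin{Proposition}\label{p:Moments}
Let $0\le\mu\le2$.

\textbf{(a)} If $T\ne S$ and $\int x^\beta f\,dx=0$ for all $|\beta|<\mu$, then for every $\alpha$ and $1\le p\le\infty$,
\[
\|\partial^\alpha T(t)f\|_p\le C_\alpha\,t^{-\frac{|\alpha|}2}h_p(t)g_p(t)(1+t)^{-\frac\mu2}\big(\|(1+|x|)^\mu f\|_1+\|f\|_{3/2}\big).
\]

\textbf{(b)} If the moments of $a_0$ and $\vo_0$ of order less than $\mu$ vanish, and those of $\rho_0$ of order less than $\mu-1$ vanish, then $[u_L]_\mu\le C\E_\mu$.
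\end{Proposition}

\begin{proof}
For $t\le1$, part (a) is \eqref{LpLq} with $q=\min(p,\frac32)$, since then $\frac{3\sigma}2=r_{0,p}$. For $t\ge1$, put $\Phi=\partial^\alpha\Gamma(t)$ and $A=t^{-|\alpha|/2}h_p(t)g_p(t)$. By \eqref{KernelBound}, $\|\partial^\beta\Phi\|_p\le CAt^{-|\beta|/2}$ for $|\beta|\le2$. Hence
\[
R_y=\Phi(\cdot-y)-\sum_{|\beta|<\mu}\frac{(-y)^\beta}{\beta!}\partial^\beta\Phi
\qquad\text{satisfies}\qquad
\|R_y\|_p\le CA\Big(\frac{|y|}{\sqrt t}\Big)^\mu.
\]
Indeed, for $|y|\le\sqrt t$ use Taylor's formula with remainder of order $\lceil\mu\rceil$, and for $|y|\ge\sqrt t$ use the triangle inequality. The moment condition gives $\Phi*f=\int R_yf(y)\,dy$, and (a) follows.

For (b), apply (a) to $a_0$ and $\vo_0$ with exponent $\mu$, and to $\rho_0$ with exponent $(\mu-1)_+$. This suffices because, in each row of $u_L$, the index $j$ of the operator acting on $\rho_0$ exceeds by one that of the operator acting on $a_0$. This supplies a further factor $(1+t)^{-1/2}$.
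\end{proof}

\subsection{The Duhamel estimate}

Let $Y$ be the space of continuous $F:(0,\infty)\to W^{k+1,1}\cap W^{k+1,2}$ for which there is a constant $A$ with
\[
\|\partial^\beta F(t)\|_q\le A\,t^{-\frac{|\beta|}2}h_q(t)(1+t)^{-\frac12-\theta}
\qquad(t>0,\ 1\le q\le2,\ |\beta|\le k+1).
\]
The least such $A$ is $\|F\|_Y$.

\begin{Proposition}\label{p:Duhamel}
Suppose that either
\begin{itemize}
\item $T\in\{G_0,G_1,H\}$, $1\le p\le\infty$ and $|\gamma|\le k+1$, or
\item $T=S$, $2\le p\le4$ and $1\le|\gamma|\le k+2$.
\end{itemize}
Then for $F\in Y$ the following integral is continuous from $(0,\infty)$ to $L^p$, and
\begin{equation}\label{Duhamel}
\Big\|\int_0^tT(t-s)\partial^\gamma F(s)\,ds\Big\|_p\le C\,t^{1-\frac{|\gamma|}2}h_p(t)g_p(t)(1+t)^{-\theta}\|F\|_Y.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\|F\|_Y=1$, and let $I_1$ and $I_2$ be the integrals of the $L^p$ norm of the integrand over $(0,t/2)$ and $(t/2,t)$.

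In $I_1$ we have $t-s\simeq t$, and we put all derivatives on $T$. For $t\le1$ use \eqref{LpLq} with $q=\min(p,\frac32)$. Since $\|F(s)\|_q\le1$, this gives $I_1\le Ct^{1-|\gamma|/2-r_{0,p}}$, as required. For $t\ge1$ use $q=1$:
\[
I_1\le Ct^{-\frac{|\gamma|}2}h_p(t)g_p(t)\int_0^{t/2}(1+s)^{-\frac12-\theta}ds
\le Ct^{-\frac{|\gamma|}2}h_p(t)g_p(t)(1+t)^{1-\theta}.
\]
The last step uses $(1+s)^{-\frac12-\theta}\le(1+t)^{1-\theta}(1+s)^{-\frac32}$, which holds because $\theta\le1$.

In $I_2$ we have $s\simeq t$. Put $i$ derivatives on $T$ and the rest on $F$, where $i=1$ if $T=S$ and $i=0$ otherwise. Use \eqref{LpLq} with $q=\min(p,2)$, so that $\sigma\le\frac12$, and $\sigma\le\frac14$ if $T=S$. Then
\[
\frac i2+\frac{3\sigma}2\le\frac78,\qquad
t^{-\frac{3\sigma}2}h_q(t)=h_p(t),\qquad
g(t-s,\sigma)\le(1+t)^{\frac12}g_p(t).
\]
The middle identity holds because either $p=q$ or both exponents exceed $\frac32$. The last inequality is trivial for $H$ and $S$. For $G_0$ and $G_1$, the exponent in $g(\cdot,\sigma)$ is nonnegative, so $g(t-s,\sigma)\le g(t,\sigma)=(1+t)^{1-1/q}g_p(t)$, and $q\le2$. Therefore
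\[
I_2\le C(1+t)^{\frac12}g_p(t)\cdot t^{-\frac{|\gamma|-i}2}h_q(t)(1+t)^{-\frac12-\theta}\int_{t/2}^t(t-s)^{-\frac i2-\frac{3\sigma}2}ds
\le Ct^{1-\frac{|\gamma|}2}h_p(t)g_p(t)(1+t)^{-\theta}.
\]

For continuity, substitute $s=\lambda t$. The new integrand is continuous in $t$. By the bounds just used, its norm is at most $C(1-\lambda)^{-7/8}$ for $t$ in a compact subset of $(0,\infty)$, so dominated convergence applies.
\end{proof}

\section{Existence and uniqueness of solutions}\label{s:Exist}

We now solve for the momentum alone. Put
\[
\vm_L=\Pi a_L+B\vo_L,\qquad\vv[F](t)=-\int_0^tS(t-s)\,\nabla\cdot F(s)\,ds.
\]
By \eqref{LpLq} with $q=2$ and $p=4$,
\begin{equation}\label{L4}
\|\vv[F](t)\|_4\le C\int_0^t(t-s)^{-\frac78}\|F(s)\|_2\,ds\le Ct^{-\frac18}\sup_{s>0}s^{\frac14}\|F(s)\|_2.
\end{equation}
Suppose this supremum is finite, as it is for $F\in Y$. By \eqref{Intertwine}, the divergence and curl of $\vv[F]$ are $a_N[F]$ and $\vo_N[F]$. Hence Proposition \ref{p:PiB}(b) gives
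\begin{equation}\label{Recover}
\Pi a_N[F]+B\vo_N[F]=\vv[F]\qquad\text{whenever }a_N[F](t),\ \vo_N[F](t)\in L^{12/7}.
\end{equation}
This leads us to the equation
\begin{equation}\label{MomentumEq}
\vm=\vm_L+\vv[\vm\otimes\vm].
\end{equation}
We choose the norm for $\vm$ so that products fall in $Y$. For $2\le p\le4$ let
\begin{equation}\label{Psi}
\psi_p(t)=\Big(h_{p/2}(t)(1+t)^{-\frac12-\theta}\Big)^{1/2}\simeq
\begin{cases}t^{-(\frac12-\frac3{2p})_+}&\text{for }t\le1,\\t^{-1+\frac3{2p}-\frac\theta2}&\text{for }t\ge1.\end{cases}
\end{equation}
Let $X$ be the Banach space of continuous $\vm:(0,\infty)\to W^{k+1,2}\cap W^{k+1,4}$ with finite norm
\[
\|\vm\|_X=\sup_{t>0}\ \sup_{2\le p\le4}\ \max_{|\beta|\le k+1}\ t^{\frac{|\beta|}2}\psi_p(t)^{-1}\|\partial^\beta\vm(t)\|_p.
\]
The Leibniz rule and the inequality $\|fg\|_q\le\|f\|_{2q}\|g\|_{2q}$ give
\begin{equation}\label{Product}
\|\vm\otimes\vm'\|_Y\le C\|\vm\|_X\|\vm'\|_X.
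\end{equation}

\begin{Theorem}\label{t:Exist}
Under the hypotheses of Theorem \ref{t:Main} there is a mild solution $u$ with
\begin{equation}\label{TwoBounds}
[u_L]_\theta\le C\E_n,\qquad[u-u_L]_{2\theta}\le C\E_n^2.
\end{equation}
Moreover, there is a $\delta>0$, depending only on the coefficients of the system, such that at most one mild solution with data $u_0$ satisfies
\begin{equation}\label{Class}
\sup_{t>0}t^{\frac18}\|(a,\vo)(t)\|_{12/7}\le\delta.
\end{equation}
\end{Theorem}

\begin{proof}
The first bound in \eqref{TwoBounds} is Proposition \ref{p:Moments}(b) with $\mu=\theta$. The rest depends on two claims.

\medskip\noindent\textit{Claim One: $\|\vm_L\|_X\le C\E_n$.}
For $t\le1$, Propositions \ref{p:PiB}(a) and \ref{p:Moments}(a) give
\[
\|\partial^\beta\vm_L(t)\|_p\le C\|\partial^\beta(a_L,\vo_L)(t)\|_{p_*}\le C\E_nt^{-\frac{|\beta|}2-r_{0,p_*}},
\qquad r_{0,p_*}=\Big(\frac12-\frac3{2p}\Big)_+.
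\]
For $t\ge1$ we use the Fourier transform. The zero mass condition and the inequality $|e^{-ix\cdot\xi}-1|\le2|x|^\theta|\xi|^\theta$ yield $|\hat a_0|+|\hat{\vo}_0|\le C\E_n|\xi|^\theta$. Also $|\hat\rho_0|\le\E_n$. With $\kappa=\min(\nu,\epsilon)$ we obtain
\[
|\hat{\vm}_L(t,\xi)|\le C|\xi|^{-1}e^{-\kappa t|\xi|^2}\big(|\xi||\hat\rho_0|+|\hat a_0|+|\hat{\vo}_0|\big)
\le C\E_n\big(1+|\xi|^{\theta-1}\big)e^{-\kappa t|\xi|^2}.
\]
The singularity at $\xi=0$ is locally in $L^{p'}$ because $p'\le2$. By the Hausdorff-Young inequality and scaling,
\[
\|\partial^\beta\vm_L(t)\|_p\le C\E_nt^{-\frac{|\beta|}2-\frac32(1-\frac1p)}\big(1+t^{\frac{1-\theta}2}\big)
\le C\E_nt^{-\frac{|\beta|}2-1+\frac3{2p}-\frac\theta2}.
\]
Both bounds match \eqref{Psi}. Continuity in $t$ follows from Propositions \ref{p:PiB}(a) and \ref{p:Kernel}.

\medskip\noindent\textit{Claim Two: $\|\vv[F]\|_X\le C\|F\|_Y$.}
Apply Proposition \ref{p:Duhamel} with $T=S$ and $|\gamma|=|\beta|+1$. It remains only to note that, by \eqref{Psi},
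\[
t^{\frac12}h_p(t)(1+t)^{-\theta}=t^{-\frac12+\frac3{2p}}(1+t)^{-\frac12-\theta}\le C\psi_p(t).
\]

\medskip\noindent\textit{Existence.}
By \eqref{Product} and the two claims, if $\E_n$ is small then the right hand side of \eqref{MomentumEq} is a contraction of a ball of radius $C\E_n$ in $X$. Let $\vm$ be its fixed point, and set
\[
F=\vm\otimes\vm,\qquad u=u_L+u_N[F].
\]
Then $\|F\|_Y\le C\E_n^2$. The three components of $\partial^\alpha u_N[F]$ are sums of integrals of the form \eqref{Duhamel}, with $T=G_0,G_1,H$ respectively and $|\gamma|=|\alpha|+2\le k+1$. Hence Proposition \ref{p:Duhamel} says precisely that
\[
[u_N[F]]_{2\theta}\le C\|F\|_Y\le C\E_n^2.
\]
This is the second bound in \eqref{TwoBounds}. In particular \eqref{Recover} applies, and $\Pi a+B\vo=\vm_L+\vv[F]=\vm$. Since also $\|(a,\vo)(t)\|_{12/7}\le C\E_nt^{-1/8}$, the function $u$ is a mild solution.

\medskip\noindent\textit{Uniqueness.}
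Let $u$ and $u'$ be mild solutions satisfying \eqref{Class}, with momenta $\vm$ and $\vm'$. By Proposition \ref{p:PiB}(a), both momenta have $L^4$ norm at most $C\delta t^{-1/8}$. Since $u_L(t)\in L^{12/7}$, \eqref{Recover} shows that both solve \eqref{MomentumEq}. By \eqref{L4} and H\"older's inequality, the finite number $D=\sup_{t>0}t^{1/8}\|\vm(t)-\vm'(t)\|_4$ satisfies $D\le C\delta D$. For small $\delta$ this forces $\vm=\vm'$, and then $u=u'$ by \eqref{Mild}.
\end{proof}

The bounds \eqref{TwoBounds} imply \eqref{MainBounds}. Moreover, $r_{0,12/7}=\frac18$ and the rates $\ell_{n,12/7}$, $\tilde\ell_{n,12/7}$ are positive. So when $\E_n$ is small, every mild solution obeying \eqref{MainBounds} satisfies \eqref{Class}. This proves the existence, uniqueness and decay asserted in Theorem \ref{t:Main}.

By Propositions \ref{p:Kernel} and \ref{p:Duhamel}, the solution is continuous from $(0,\infty)$ to $W^{k-1,p}$ for every $p$. Appendix \ref{app:Initial} shows that $u(t)\to u_0$ in $L^p$ as $t\to0$, for $1\le p<\frac32$.

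\section{Asymptotic approximations}\label{s:Asymp}

Let $n\ge1$, and define
\[
\bar\rho=\int\rho_0\,dx,\qquad A_j=\int x_ja_0\,dx,\qquad\vec\Omega_j=\int x_j\vo_0\,dx.
\]
With the Gaussian $\phi=K_1(1)$, let $u_H$ be the linear evolution of
\[
u_{H,0}=\Big(\bar\rho\,\phi,\ -\sum_jA_j\partial_j\phi,\ -\sum_j\vec\Omega_j\partial_j\phi\Big).
\]
It has a closed form. We have $K_\nu(t)*\phi=K_1(1+\nu t)$, and Kirchhoff's formula together with \eqref{SphereMean} below gives
\[
W(x,t,\tau):=w(t)*K_1(\tau)=\frac{e^{-(|x|-ct)^2/4\tau}-e^{-(|x|+ct)^2/4\tau}}{(4\pi)^{3/2}\,\tau^{1/2}\,c|x|}.
\]
Thus, setting $\tau=1+\nu t$ after differentiating,
\begin{equation}\label{Profiles}
\rho_H=\bar\rho\,\partial_tW+\sum_jA_j\partial_jW,\qquad
a_H=-\bar\rho\,\partial_t^2W-\sum_jA_j\partial_j\partial_tW,\qquad
\vo_H=-\sum_j\vec\Omega_j\,\partial_jK_1(1+\epsilon t).
\end{equation}

\begin{Theorem}\label{t:Asymp}
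For $1\le n\le2$, the solution of Theorem \ref{t:Exist} satisfies
\[
[u-u_L]_2\le C\E_n^2,\qquad[u-u_H]_n\le C\E_n.
\]
\end{Theorem}

\begin{proof}
The first bound is \eqref{TwoBounds} with $\theta=1$. For the second, note that $\int\phi\,dx=1$, $\int\partial_j\phi\,dx=0$ and $\int x_i\partial_j\phi\,dx=-\delta_{ij}$. So the first component of $u_0-u_{H,0}$ has zero mass, and the other components have vanishing moments of orders zero and one. The coefficients in $u_{H,0}$ are at most $C\E_n$. Proposition \ref{p:Moments}(b), applied to $u_0-u_{H,0}$ with $\mu=n$, gives $[u_L-u_H]_n\le C\E_n$. Adding the first bound finishes the proof.
\end{proof}

The first bound for $n\ge1$ and the second for $n=2$ are the two approximation claims, so the proof of Theorem \ref{t:Main} is complete.

If $\vo_0$ is divergence free, then the matrix of its first moments is antisymmetric, so $\vo_H$ is divergence free too. The Hermite sum used in \cite{GWW} for $n=2$ is then $u_H$ plus some further terms. These are the linear evolutions of first and second derivatives of $\phi$ in the density, and of second derivatives of $\phi$ in $a$ and $\vo$, with coefficients at most $C\E_2$. By Proposition \ref{p:Moments}(b) each has $[\,\cdot\,]_2\le C\E_2$, so that sum may equally be taken as $u_{app}$.

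\appendix

\section{Proof of the heat and heat-wave estimates in Proposition \ref{p:Kernel}}\label{app:Kernel}

The symbol of $S(t)$ has norm at most $e^{-\kappa t|\xi|^2}$, where $\kappa=\min(\nu,\epsilon)$. For $q\le2\le p$, the Hausdorff-Young and H\"older inequalities give
\[
\|\partial^\alpha S(t)f\|_p\le C\big\||\xi|^{|\alpha|}e^{-\kappa t|\xi|^2}\big\|_{1/\sigma}\|\hat f\|_{q'}
\le Ct^{-\frac{|\alpha|}2-\frac{3\sigma}2}\|f\|_q.
\]
For the other operators, \eqref{LpLq} follows from \eqref{KernelBound} by Young's inequality. For $H$, the bound \eqref{KernelBound} is immediate from scaling.

It remains to treat the kernel $\Gamma_j$ of $G_j$. Write $Mf(x)=\frac1{4\pi}\int_{|z|=1}f(x+ctz)\,dz$. Kirchhoff's formula and the wave equation give
\[
w*f=tMf,\qquad|\partial_tw*f|\le M|f|+ct\,M|\nabla f|,\qquad\partial_t^2w*f=c^2t\,M\Delta f.
\]
Take $f=\partial^\alpha K_\nu(t)$ and use $|\partial^\beta K_\nu(t)|\le C_\beta t^{-|\beta|/2}K_{2\nu}(t)$ to get
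\begin{equation}\label{Pointwise}
|\partial^\alpha\Gamma_j(t)|\le Ct^{-\frac{|\alpha|}2}(1+t)^{1-\frac j2}MK_{2\nu}(t).
\end{equation}
Clearly $\|MK_{2\nu}(t)\|_1=1$. For the supremum, put $r=|x|$ and $R=ct$. For any $b>0$,
\begin{equation}\label{SphereMean}
Me^{-|\cdot|^2/b}(x)=\frac12\int_{-1}^1e^{-(r^2+R^2+2rRs)/b}\,ds=\frac b{4rR}\Big(e^{-(r-R)^2/b}-e^{-(r+R)^2/b}\Big).
\end{equation}
This is always at most $1$. It is at most $b/(2R^2)$ if $r\ge R/2$, by the last expression. It is at most $e^{-R^2/4b}\le4b/R^2$ if $r\le R/2$, by the integral. Taking $b=8\nu t$, we find $\|MK_{2\nu}(t)\|_\infty\le Ct^{-3/2}(1+t)^{-1}$. By H\"older's inequality,
\[
\|MK_{2\nu}(t)\|_p\le C\big(t^{\frac32}(1+t)\big)^{-(1-\frac1p)},
\]
which with \eqref{Pointwise} proves \eqref{KernelBound}.

Finally, for $t>0$ the kernels of $G_j(t)$ and $H(t)$ vary continuously in the Schwartz class, and the symbol of $\partial^\alpha S(t)$ varies continuously in $L^{p'}$. This gives the continuity statement. \qed

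\section{Continuity at the initial time}\label{app:Initial}

For $0\le t\le1$, the symbols of $G_0,G_1,G_2,H$ are smooth in $(t,\xi)$ with polynomially bounded derivatives. At $t=0$ they equal $0,1,0,1$. Hence $u_L(t)\to u_0$ in the Schwartz class for Schwartz data. By \eqref{LpLq} these operators are uniformly bounded on $L^p$ for $t\le1$. By density, $u_L(t)\to u_0$ in $L^p$ for our data and $1\le p\le\frac32$.

For the nonlinear part, Plancherel's theorem and \eqref{MainBounds} give $\|\nabla\vm(s)\|_2\le C\|(a,\vo)(s)\|_2\le C\E_ns^{-1/4}$. Also $\|\vm(s)\|_2\le C\E_n$, since $\psi_2\le1$. Thus $\|N(s)\|_1\le C\E_n^2s^{-1/4}$, and \eqref{LpLq} yields, for $t\le1$,
\[
\|u(t)-u_L(t)\|_1\le C\E_n^2\int_0^t(t-s)^{-\frac12}s^{-\frac14}\,ds\le C\E_n^2t^{\frac14}.
\]
By \eqref{TwoBounds}, $u-u_L$ stays bounded in $L^{3/2}$ as $t\to0$. By interpolation it tends to zero in $L^p$ for $1\le p<\frac32$. \qed

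\end{document}
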